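\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{parskip}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\pone}{\mathrm{P}_{\!1}}
\newcommand{\ptwo}{\mathrm{P}_{\!2}}
\newcommand{\playeri}{\mathrm{P}_{\!i}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\SV}{\mathrm{StackVal}}
\newcommand{\xhdr}[1]{\noindent\textbf{#1}}

\title{Two Deviations Suffice:\\
On the Impossibility of Learning from Strategic Interactions}
\author{Claude}
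\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Can a player who is unsure which game she is repeatedly playing earn her
Stackelberg value against a rational opponent who knows the game?
Ananthakrishnan, Haghtalab, Podimata and Yang showed that the answer can be no,
in every equilibrium between the players' algorithms and for any signal
precision $p<1$. We give a simpler proof of their theorem. It uses one fixed
pair of $2\times3$ games, two deviations of the informed player, and one chain
of inequalities. The result is also stronger: the same games work for every
$p<1$, the loss is at least $(1-p)/(2+2p)$ per round, and the loss remains if
the less informed player can commit to her algorithm. We include a short,
self-contained proof of the companion theorem, that the informed player earns
her Stackelberg value in some equilibrium.
\end{abstract}

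\section{Introduction}

A player who knows her opponent's preferences can commit to a strategy, let the
opponent best respond, and collect her \emph{Stackelberg value}. A player who
does not know them may try to learn them through repeated play. A far-sighted
opponent, however, chooses what to reveal with an eye on how it will be used.

\citet{AHPY} study this tension in a \emph{meta-game} whose actions are
algorithms. Nature draws a game $G$ from a prior $\cD$. Player $\pone$ sees $G$,
while player $\ptwo$ sees a private signal of precision $p_2<1$. Their main
result is a separation. For every prior, some pure Nash equilibrium (PNE) of the
meta-game gives $\pone$ her Stackelberg value. In contrast, for every threshold
$p^\star<1$ there is a prior under which no PNE gives $\ptwo$ hers, as long as
$p_2\le p^\star$. They derive the first half from earlier work. The second half,
the impossibility theorem, is their central contribution.

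Their proof of it tunes the payoffs to $p^\star$. It establishes three claims on
how often particular action pairs are played, using the incentives of both
players. These claims then feed a contradiction argument in which $\pone$
imitates her own behavior in another game. We ask: \emph{how much of this
argument does the theorem need?}

\xhdr{Our Contributions.} We keep the model of \citet{AHPY}, with all of its
feedback settings.
\begin{itemize}
\item In Section~\ref{sec:full} we prove the impossibility theorem
(Theorem~\ref{thm:main}) with no tuning of payoffs, no estimates of action
frequencies, and no use of $\ptwo$'s incentives. A single prior works for all
$p_2<1$. We also prove the achievability theorem (Theorem~\ref{thm:achieve}),
so that the whole separation is covered. That proof condenses known ideas.
\item In Section~\ref{sec:partial} we apply the same chain of inequalities to
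two partially informed players.
\end{itemize}

\paragraph{Why the proof is shorter.}
The obstacle is $\ptwo$'s signal. If $\pone$ behaves in game $G_2$ as she would
in game $G_1$, the signal still follows its $G_2$ distribution. Outcomes that
hurt the imitator can thus become more frequent by a factor
$1/\gamma=(1+p_2)/(1-p_2)$. \citet{AHPY} overcome this factor with payoffs of
order $1/\gamma$, which force those outcomes to be rare in $G_1$. We instead
choose games in which the total welfare of $G_1$ lies below both zero and the
imitator's utility, entry by entry. Whatever hurts the imitator then destroys
welfare in $G_1$, and $\ptwo$ bears that loss because $\pone$ can opt out. The
factor $\gamma$ only scales the loss, so there is no need to overcome it.

\subsection{Related Works}

\xhdr{The original proof.}
The closest work is \citet[Appendices B.3 and B.4]{AHPY}, which contains the
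only earlier proof we know for all signal precisions. From it we take the use of
two games with a common utility for $\ptwo$, the two deviations of $\pone$, and
the likelihood-ratio bound on the signal. Like that proof, we summarize play by
the correlated strategy profiles of \citet{ACS}. What is new is the pair of
games and the entrywise inequalities~\eqref{eq:entry}, which replace the three
claims and the contradiction argument.

\xhdr{Screening a patient agent.}
Opting out and imitating are the individual rationality and incentive
compatibility constraints of mechanism design. Both are classical in repeated
games with incomplete information \citep{Hart,Shalev}. \citet{ARS} use them to
prove linear regret for a seller facing a patient buyer, and our games were
adapted from such a pricing problem. \citet{ADHX} discuss the corresponding folk
theorem on pricing and note that it is consistent with \citet{AHPY}. In these
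pricing results the seller has no private signal. The difference matters, since
information correlated with an agent's type can permit full surplus extraction
\citep{CM,RS}.

\xhdr{Playing against no-swap-regret algorithms.}
\citet{DSS} show that a perturbed Stackelberg strategy earns nearly the
Stackelberg value against a no-regret learner, and that no algorithm earns more
against a no-swap-regret learner; see also \citet[Section 6.3]{Hartline}.
Theorem~\ref{thm:achieve} rests on these two ideas, here as in \citet{AHPY}. The
learner that we use is a form of regret matching \citep{HM00,HM01}.

\section{Model and Preliminaries}

\paragraph{Games.}
Fix finite action sets $\cA_1,\cA_2$. A game $G$ specifies utilities
$U_i(x,y;G)$ for $i\in\{1,2\}$, extended bilinearly to mixed strategies
$\x,\y$. Let $\|G\|=\max_{i,x,y}|U_i(x,y;G)|$. Both players know a prior $\cD$
with support $\cG$. So that expected utilities exist, we take
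$\E_{G\sim\cD}\|G\|<\infty$, which is automatic if $\cG$ is finite. As in
\citet{AHPY}, no game in $\cG$ may have a \emph{weakly dominated} action,
meaning an action that some mixture of its owner's other actions matches or
beats against every opposing action.

\paragraph{Stackelberg values.}
$\SV_1(G)$ is the maximum of $U_1(\x,y;G)$ over all pairs in which $y$ is a best
response to $\x$. Thus ties favor the leader. Define $\SV_2(G)$ symmetrically,
and put $\SV_i(\cD)=\E_{G\sim\cD}\SV_i(G)$.

\paragraph{Signals and repeated play.}
Nature draws $G\sim\cD$ once. Each $\playeri$ privately receives a signal $s_i$,
which is $G$ with probability $p_i$ and a fresh draw from $\cD$ otherwise. The
signals are independent given $G$. In round $t$ the players simultaneously
choose mixed strategies $\x^t,\y^t$. Under \emph{bandit feedback}, $\playeri$
then sees her own strategy and $U_i(\x^t,\y^t;G)$. Under \emph{full-information
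feedback} she also sees the opposing strategy. An \emph{algorithm} $\pi_i$
chooses each strategy, possibly at random, from $s_i$ and past feedback. Our
proofs cover both settings. They also cover the variant in which pure actions
are sampled from $\x^t,\y^t$ and the feedback refers to those actions.

\paragraph{Utilities and equilibrium.}
Let $\bar U_i^T(\pi_1,\pi_2;G)$ be $\playeri$'s expected average utility over
$T$ rounds of $G$, and let $\bar U_i^T(\pi_1,\pi_2;\cD)$ be its mean over
$G\sim\cD$. The \emph{correlated strategy profile} (CSP) of the play in $G$ is
the distribution
\[
\mu=\E\Big[\frac1T\sum_{t=1}^T\x^t\otimes\y^t\Big]\in\Delta(\cA_1\times\cA_2).
\]
We write $\mu[f]=\sum_{x,y}\mu(x,y)f(x,y)$, so that
$\bar U_i^T(\pi_1,\pi_2;G)=\mu[U_i(\cdot,\cdot;G)]$. CSPs depend on $T$, and
$o(1)$ refers to $T\to\infty$ with the algorithms fixed.

\begin{definition}[PNE of the meta-game]
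An algorithm $\pi_i$ is a \emph{best response} to $\pi_{-i}$ if every algorithm
$\pi_i'$ satisfies
$\bar U_i^T(\pi_i',\pi_{-i};\cD)\le\bar U_i^T(\pi_i,\pi_{-i};\cD)+o(1)$.
A \emph{PNE} is a pair of mutual best responses.
\end{definition}

\section{A fully informed $\pone$ against a partially informed $\ptwo$}
\label{sec:full}

Throughout this section $p_1=1$. We state the two halves of the separation and
then prove them. The first is Theorem~3.1 of \citet{AHPY}.

\begin{theorem}[$\pone$ can reach her benchmark]\label{thm:achieve}
For every prior $\cD$ and every $p_2$, there is a PNE $(\pi_1,\pi_2)$ such that
$\bar U_1^T(\pi_1,\pi_2;G)\to\SV_1(G)$ for all $G\in\cG$.
\end{theorem}

The second implies their Theorem~3.2, with one prior serving all thresholds
$p^\star$.

\begin{theorem}[$\ptwo$ cannot reach her benchmark]\label{thm:main}
There is a prior $\cD$ such that, for every $p_2\in[0,1)$ and every PNE
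$(\pi_1,\pi_2)$,
\[
\bar U_2^T(\pi_1,\pi_2;\cD)\le\SV_2(\cD)-\frac\gamma2+o(1),
\qquad\text{where }\gamma=\frac{1-p_2}{1+p_2}.
\]
The bound holds for arbitrary $\pi_2$, provided that $\pi_1$ is a best response
to it.
\end{theorem}

\subsection{Proofs of the main theorems}

Only Theorem~\ref{thm:achieve} needs a learning algorithm. We use the standard
fact that swap regret can be made to vanish under bandit feedback
\citep{HM01,BM}. Appendix~\ref{app:regret} proves it in the following form.

\begin{lemma}\label{lem:regret}
$\ptwo$ has an algorithm, using only bandit feedback, such that in every game
$G$ and against every algorithm of $\pone$, the CSP $\mu$ satisfies
\[
\sum_x\mu(x,y)\big(U_2(x,y';G)-U_2(x,y;G)\big)\le(|\cA_2|^2+3)\,\|G\|\,T^{-1/4}
\qquad\text{for all }y,y'\in\cA_2 .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:achieve}]
Let $\pi_2$ be the algorithm of Lemma~\ref{lem:regret}. Fix $G$, and let
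$(\x^\star,y^\star)$ attain $\SV_1(G)$. Since $y^\star$ is not weakly dominated,
the minimax theorem gives $\bar\x$ and $c>0$ with
$U_2(\bar\x,y^\star)\ge U_2(\bar\x,y)+c$ for all $y\ne y^\star$. In $G$, let
$\pi_1$ play $\x^t=(1-t^{-1/8})\x^\star+t^{-1/8}\bar\x$.

In each round $t\le T$, the action $y^\star$ beats every other action by at
least $cT^{-1/8}$. Summing the lemma over $y$ with $y'=y^\star$ therefore shows
that the CSP puts mass $O(T^{-1/8})$ on $\{y\ne y^\star\}$. Hence the CSP tends
to $\x^\star\otimes y^\star$, and the two players' utilities tend to $\SV_1(G)$
and $U_2(\x^\star,y^\star)$.

Since $\pi_1$ ignores feedback, a deviation of $\ptwo$ earns at most
$\frac1T\sum_tU_2(\x^t,y^\star)$, which tends to $U_2(\x^\star,y^\star)$. For a
deviation of $\pone$, let $\mu$ be any limit point of the resulting CSPs. By the
lemma, each $y$ of positive mass is a best response to the conditional
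distribution $\mu(\cdot\mid y)$. So $U_1(\mu(\cdot\mid y),y)\le\SV_1(G)$, and
averaging over $y$ gives $\mu[U_1]\le\SV_1(G)$.

Thus, in each $G$, the gain from any deviation has $\limsup$ at most $0$. The
gain is bounded by $2\|G\|$, so by Fatou's lemma the same holds for its mean
over $G\sim\cD$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tabular}{cccc}
$\begin{array}{c|rrr}u&-1&0&1\\\hline A&-5&-3&-2\\B&1&0&-2\end{array}$&
$\begin{array}{c|rrr}a&-1&0&1\\\hline A&0&0&0\\B&-2&0&2\end{array}$&
$\begin{array}{c|rrr}b&-1&0&1\\\hline A&-2&0&2\\B&-1&0&1\end{array}$&
$\begin{array}{c|rrr}w&-1&0&1\\\hline A&-5&-3&-2\\B&-1&0&0\end{array}$
\end{tabular}
\caption{$\pone$ picks a row $A$ or $B$, and $\ptwo$ picks a column
$y\in\{-1,0,1\}$. The utility of $\ptwo$ is $u$ in both games. The utility of
$\pone$ is $a$ in $G_1$ and $b$ in $G_2$. The last table is the welfare $w=u+a$
of $G_1$.}
\label{fig:games}
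\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\cD$ be uniform on the games $G_1,G_2$ of Figure~\ref{fig:games}. Entry by
entry,
\begin{equation}\label{eq:entry}
w\le0,\qquad w\le b\le-u,\qquad u\le1 .
\end{equation}
No action is weakly dominated, because each is the unique best response to some
strategy. In either game, one row answers column $-1$ and the other answers
column $1$. Columns $-1,0,1$ answer $B$, $\frac12A+\frac12B$ and $A$,
respectively. In $G_1$, a best response of $\pone$ has $a\ge0$, and hence
$u\le w\le0$. So $\SV_2(G_1)=0$, attained at $(B,0)$. Also $\SV_2(G_2)=1$,
attained at $(B,-1)$. Thus $\SV_2(\cD)=\frac12$.

Let $\pi_1$ be a best response to $\pi_2$, and let $\mu_1,\mu_2$ be their CSPs
in $G_1,G_2$. Since $\pone$ knows the game, she can deviate in one game and
leave her play in the other unchanged.

\xhdr{Opting out.} In $G_1$ she can always play $A$ and earn $0$. Hence
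\begin{equation}\label{eq:ir}
\mu_1[a]\ge-o(1).
\end{equation}

\xhdr{Imitating.} In $G_2$ she can run $\pi_1$ on the signal $G_1$, feeding it
the utilities she would have received in $G_1$. Bandit feedback suffices to
compute them, as $a(\x,\y)=\frac{2\x(B)}{2-\x(B)}\,b(\x,\y)$. If $\nu$ is the
resulting CSP, then
\begin{equation}\label{eq:ic}
\nu[b]\le\mu_2[b]+o(1).
\end{equation}
Conditional on $s_2$, this play has the same law as the original play in $G_1$,
because $\pi_1$ and $\pi_2$ receive the same inputs after every sequence of
moves. Each value of $s_2$ has probability $(1\pm p_2)/2$ in each game, so it is
at least $\gamma$ times as likely in $G_1$ as in $G_2$. Therefore
$\mu_1\ge\gamma\nu$ entrywise. Since $w\le0$, this gives
\begin{equation}\label{eq:lr}
\mu_1[w]\le\gamma\,\nu[w].
\end{equation}

\xhdr{Combining.} Up to additive $o(1)$ terms,
\begin{equation}\label{eq:chain}
\mu_1[u]
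\overset{\eqref{eq:ir}}{\le}\mu_1[w]
\overset{\eqref{eq:lr}}{\le}\gamma\,\nu[w]
\overset{\eqref{eq:entry}}{\le}\gamma\,\nu[b]
\overset{\eqref{eq:ic}}{\le}\gamma\,\mu_2[b]
\overset{\eqref{eq:entry}}{\le}-\gamma\,\mu_2[u].
\end{equation}
As $u\le1$ and $\gamma\le1$, we conclude that
\[
\bar U_2^T(\pi_1,\pi_2;\cD)=\frac{\mu_1[u]+\mu_2[u]}2
\le\frac{1-\gamma}2\,\mu_2[u]+o(1)\le\frac12-\frac\gamma2+o(1).\qedhere
\]
\end{proof}

Column $1$ serves only to meet the model's ban on dominated actions. Deleting it
leaves a $2\times2$ example with the same bound. The original example does not
observe this ban, since row $A$ strictly dominates row $B$ in its first game.

\subsection{The game in which $\ptwo$ falls short}

\citet{AHPY} add, as a consequence of their theorem, that $\ptwo$ misses her
Stackelberg value in some realized game. Theorem~\ref{thm:main} gives this by
averaging: at each horizon she falls short by at least $\gamma/2-o(1)$ in $G_1$
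or in $G_2$. One may ask for more, namely that the game be the same for all
equilibria and all large horizons. This follows from the same chain if, as in
the original proof, we let payoffs depend on $p^\star$ and let $\ptwo$ deviate
to a constant action.

\begin{proposition}\label{prop:fixed}
For every $p^\star\in[0,1)$ there is a prior on two games $G_1,G_2$ that
satisfies Theorem~\ref{thm:main} and for which, whenever $p_2\le p^\star$, every
PNE has $\bar U_2^T(\pi_1,\pi_2;G_2)\le\SV_2(G_2)-\frac12+o(1)$.
\end{proposition}

\begin{proof}
Let $M=13(1+p^\star)/(1-p^\star)$. In Figure~\ref{fig:games}, multiply the table
$a$ and the two entries $u(A,-1)$, $u(B,1)$ by $M$. The rows of $w$ become
$(-5M,-3,-2)$ and $(1-2M,0,0)$. The proof of Theorem~\ref{thm:main} still
applies, with the imitator's conversion factor multiplied by $M$. Now also
$w\le Mb$, so \eqref{eq:chain} improves to $\mu_1[u]\le-M\gamma\,\mu_2[u]+o(1)$.
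Column $0$ guarantees $\ptwo$ at least $-3$, so in a PNE
\[
-6-o(1)\le\mu_1[u]+\mu_2[u]\le(1-M\gamma)\,\mu_2[u]+o(1).
\]
For $p_2\le p^\star$ we have $M\gamma\ge13$. Hence $\mu_2[u]\le\frac12+o(1)$,
whereas $\SV_2(G_2)=1$.
\end{proof}

\section{Two partially informed players}\label{sec:partial}

The proof of Theorem~\ref{thm:main} does not need $\pone$ to know the game in
advance. As in \citet[Section 4]{AHPY}, it is enough that her own utility
reveals it. This gives the proposition of that section with an explicit gap.

\begin{proposition}
For each $i\in\{1,2\}$ there is a prior $\cD$ such that, for all
$p_1,p_2\in[0,1)$, every PNE has
$\bar U_i^T(\pi_1,\pi_2;\cD)\le\SV_i(\cD)-\gamma_1\gamma_2/2+o(1)$, where
$\gamma_j=(1-p_j)/(1+p_j)$.
\end{proposition}

\begin{proof}
By symmetry take $i=2$. Use Figure~\ref{fig:games}, but give $\pone$ the utility
$b+5$ in $G_2$. Her utilities now lie in $[-2,2]$ in $G_1$ and in $[3,7]$ in
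$G_2$, so she learns the game in round~$1$ whatever is played. Let both
deviations follow $\pi_1$ in that round. Opting out from round~$2$ onward gives
\eqref{eq:ir}. To imitate, she keeps running $\pi_1$ on her actual signal $s_1$,
with all observed utilities converted to those of $G_1$. This gives
\eqref{eq:ic}, since the constant $5$ cancels. Conditioning on $(s_1,s_2)$ in
place of $s_2$ gives \eqref{eq:lr} with $\gamma=\gamma_1\gamma_2$. The rest of
the proof is unchanged.
\end{proof}

\section{Discussion}

\xhdr{The price of separating the two games.}
Inequality~\eqref{eq:chain} describes a trade-off. Each unit of utility that
$\ptwo$ earns in $G_2$ costs her at least $\gamma$ units in $G_1$. A better
signal weakens this constraint, but only a perfect signal removes it.

\xhdr{The role of commitment.}
Theorem~\ref{thm:main} never uses that $\pi_2$ is a best response. It therefore
applies when $\ptwo$ publicly commits to an algorithm and $\pone$ best responds.
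The rationality of the informed player alone accounts for the impossibility.

\appendix

\section{Proof of Lemma~\ref{lem:regret}}\label{app:regret}

The algorithm is regret matching with importance-weighted utilities
\citep{HM00,HM01}, analyzed with the quadratic potential of \citet{Blackwell}.

Let $n=|\cA_2|$ and $v_t(k)=U_2(\x^t,k;G)$. The algorithm keeps an $n\times n$
matrix $R_t$, starting from $R_0=0$. Write $R_t^+$ for its entrywise positive
part. In round $t$ it picks a stationary distribution $q_t$ of the
continuous-time Markov chain with jump rates $R_{t-1}^+$, so that
\begin{equation}\label{eq:balance}
\sum_jq_t(j)R_{t-1}^+(j,k)=q_t(k)\sum_\ell R_{t-1}^+(k,\ell)
\qquad\text{for all }k.
\end{equation}
It plays a pure action $y^t$ drawn from
$\sigma_t(k)=(1-t^{-1/4})q_t(k)+t^{-1/4}/n$, observes $v_t(y^t)$, and sets
\[
\hat v_t(k)=\frac{\mathbf 1\{y^t=k\}\,v_t(k)}{\sigma_t(k)},\qquad
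r_t(j,k)=q_t(j)\big(\hat v_t(k)-\hat v_t(j)\big),\qquad
R_t=R_{t-1}+r_t .
\]
By \eqref{eq:balance}, $\langle R_{t-1}^+,r_t\rangle=0$. The vector $\hat v_t$
has at most one nonzero entry, so $|r_t(j,k)|\le n\|G\|t^{1/4}$. In the
Frobenius norm, therefore,
\[
\|R_t^+\|_F^2\le\|R_{t-1}^++r_t\|_F^2\le\|R_{t-1}^+\|_F^2+n^4\|G\|^2t^{1/2}.
\]
Summing over $t$ gives $R_T(j,k)\le n^2\|G\|T^{3/4}$ for all $j,k$.

Conditional on the past and on $\x^t$, the action $y^t$ has law $\sigma_t$, and
so $\hat v_t$ has mean $v_t$. Also $|\sigma_t(j)-q_t(j)|\le t^{-1/4}$. Hence $T$
times the left side of the lemma equals
\[
\sum_{t=1}^T\E\big[\sigma_t(y)\big(v_t(y')-v_t(y)\big)\big]
\le\E\,R_T(y,y')+2\|G\|\sum_{t=1}^Tt^{-1/4}
\le(n^2+3)\|G\|T^{3/4}.
\]
In the pure-action variant, read $\x^t$ as $\pone$'s sampled action throughout.
\qed

\end{document}
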